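\documentclass[aps,notitlepage,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ue}{\mathbf{e}}

\begin{document}
\title{Stability to noise of fermion-to-qubit mappings without decay of correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local fermion-to-qubit mappings represent a Majorana bilinear by a Pauli string that grows with the distance between its ends. Existing guarantees of stability to noise therefore restrict the simulated state, asking for correlations that decay with an exponent $\mu>D$ in $D$ dimensions. We show that for $D\geq2$ no condition on the state is needed. For every local encoding we construct a local, constant-depth readout circuit, as noisy as the rest of the device, which gives every normalized quadratic observable in every state with error $\cO(p)$ under Pauli noise of rate $p$. This includes momentum occupations on a Fermi surface. The corresponding statement is false in one dimension. After a noisy circuit of depth $d$, again with an arbitrary initial state, the error is $\cO(pd^{D+1})$ for interacting fermions and $\cO(pd^3)$ for free fermions. The previous depth exponents were $2D+1$ and $D+2$. We give matching lower bounds, in the free case for $D\geq3$.
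\end{abstract}
\maketitle

\section{Introduction}

A quantum simulation is called stable if noise of a fixed rate causes an error in its observables that does not grow with the system \cite{trivedi}. Stability makes it meaningful to run large simulations without correcting errors along the way. For fermions simulated on qubits, it depends on the mapping between the two. Local encodings \cite{bk,vc,compact} keep short-range fermionic operators short. However, a correlator between distant modes still becomes a long Pauli string, and one error anywhere on the string can reverse its sign. Observables such as the momentum distribution involve strings of all lengths.

Gonz\'alez-Garc\'ia, Gambetta and Santos \cite{ggs} showed that decaying correlations can compensate for this. If correlations in $D$ dimensions decay with an exponent $\mu>D$, then measuring a quadratic observable under Pauli noise of rate $p$ has error $\cO(f(p))$, where
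\begin{equation}\label{eq:f}
f(p)=\begin{cases}p^{\mu-D}&\text{if }D<\mu<D+1,\\ p\log(2/p)&\text{if }\mu=D+1,\\ p&\text{if }\mu>D+1.\end{cases}
\end{equation}
After a noisy circuit of depth $d$, their bounds are $\cO(f(p)d^{D+2})$ for free fermions and $\cO(f(p)d^{2D+1})$ with interactions. They also showed that occupations at a Fermi surface, measured in this way, are unstable. To our knowledge these are the best general bounds available. They leave open whether metals and other states with slowly decaying correlations are inherently fragile once encoded, and whether the steep growth with depth is real.

Two other lines of work bear on these questions. The first uses encodings to detect or correct errors, and constructs encodings of larger distance \cite{bausch,chen,algaba,wei,brown}. Here we keep a given encoding, whose distance may be one, and perform no correction during the simulation. The second concerns long-range entanglement from noisy constant-depth circuits. Following work in three dimensions \cite{rbh} and a proposal in Ref.~\cite{perseguers}, Harley and K\"onig \cite{harley} proved that distant Bell pairs can be produced in this way in the plane. Our readout is a fermionic relative of these protocols. It does not follow from them, because the operator we need is spread over a long string of unprotected qubits that have already suffered errors. Even a perfect measurement of that string returns an exponentially small signal.

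\subsection{Summary of results}

Our main result is that the condition on correlations can be removed in every dimension $D\geq2$ by changing only the final measurement. We call the direct measurement of Pauli strings used in Ref.~\cite{ggs} the \emph{string readout}. We replace it with a \emph{network readout}, which consists of a noisy local Clifford circuit of constant depth with $\cO(1)$ ancillas per site, single-qubit measurements, and classical processing. The resulting errors are as follows.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & Ref.~\cite{ggs} & This work & This work\\
 & string readout, $\mu>D$ & string readout, $\mu>D$ & network readout, any state\\
\hline
Measurement only & $f(p)$ & $f(p)$ & $p$\\
Free circuits & $f(p)d^{D+2}$ & $f(pd)+pd^{D+1}$ & $pd^{3}$\\
Interacting circuits & $f(p)d^{2D+1}$ & $f(pd)+pd^{D+1}$ & $pd^{D+1}$\\
\hline
\end{tabular}
\end{center}

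The last column extends to observables of any fixed degree in the fermions. Its interacting entry equals the light-cone bound for hardware with native fermions \cite{trivedi,ggs}, and we show that it is attained. For $D\geq3$ the free entry is attained too, by a circuit that runs a quantum search for the location of an error. The middle column shows that the depth dependence also improves without changing the readout, for a natural choice of shortest paths. Our results are asymptotic, and the constants of the network readout are far from practical.

Section~\ref{sec:enc} constructs the readout, proves its stability, and discusses one dimension and Fermi surfaces. Section~\ref{sec:circ} treats noisy circuits. The appendices complete the analysis of the readout and prove the lower bounds.

\subsection{Setting and notation}

We consider $N=L^D$ modes on a periodic cubic lattice. We place their $2N$ Majorana operators $\gamma_a$ on the sites of the torus $\T=\mathbb Z_{2L}\times\mathbb Z_L^{D-1}$, so that the two operators of a mode are neighbors along the first axis. We write $\ue_j$ for the lattice unit vectors and $|a-b|$ for the $\ell^\infty$ distance. For distinct modes, this agrees with the distance in Ref.~\cite{ggs} up to constant factors. A \emph{link} is a pair of sites at distance one. For a real vector $u$, the operator $\gamma(u)=\sum_au_a\gamma_a$ satisfies $\gamma(u)^2=\|u\|^2$. Hence the correlation matrix
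\begin{equation}
\Gamma_{ab}(\rho)=\tfrac i2\,\mathrm{tr}\left([\gamma_a,\gamma_b]\rho\right)
\end{equation}
has operator norm $\|\Gamma\|\leq1$. As in Ref.~\cite{ggs}, a quadratic observable is $O=i\sum_{a,b}\widetilde O_{ab}\gamma_a\gamma_b$, where $\widetilde O$ is real and antisymmetric with trace norm $\|\widetilde O\|_1\leq1$.

Noise of rate $p$ means that after every layer of local gates, each qubit independently suffers a Pauli error with probability at most $p$. This includes the channels of Ref.~\cite{ggs}. For depolarizing noise, each of $X,Y,Z$ has probability $p/4$. As in that work, the initial encoded state is given without error.

\begin{definition}
A readout specifies, for each pair $a\neq b$, a measurement with output $Y_{ab}\in\{\pm1\}$. Let $\widehat\Gamma_{ab}=\E Y_{ab}$ in the presence of noise, and $\widehat\Gamma_{aa}=0$. The noisy value of $O$ is $\langle O\rangle_{\rm noisy}=\sum_{a,b}\widetilde O_{ab}\widehat\Gamma_{ab}$. The task is stable if $\mathrm{Error}=|\langle O\rangle_{\rm noisy}-\langle O\rangle_{\rm noiseless}|$ has a bound that is independent of $N$ and vanishes as $p\to0$.
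\end{definition}

If $\Gamma$ is the noiseless correlation matrix, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\mathrm{Error}\leq\|\widehat\Gamma-\Gamma\| .
\end{equation}
We state bounds for small $p$. At larger $p$, truncating the estimate to $[-1,1]$ keeps the error at most $2$. Throughout, $C$ and $c$ are positive constants that may change from line to line. They may depend on $D$ and on the locality of the encoding and the gates, but not on $N$, $p$ or $d$. We identify sets with binary vectors, writing $|x|$ for the weight and $x\cdot y$ for the overlap modulo two.

\section{Stability of encodings}\label{sec:enc}

\subsection{Local encodings}

We only ask that neighboring Majorana pairs be encoded locally.

\begin{assumption}\label{as:enc}
The qubits sit on the sites of $\T$, with $\cO(1)$ per site. There is an isometry $V$ from the Fock space, or one of its parity sectors, to the qubits. For each link there is a Hermitian Pauli string $B_{ab}=-B_{ba}$, supported within distance $r_0=\cO(1)$ of $a$, such that $B_{ab}V=V\,i\gamma_a\gamma_b$.
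\end{assumption}

This is the short-distance part of the assumption in Ref.~\cite{ggs}. It covers the superfast, Verstraete--Cirac and compact encodings \cite{bk,vc,compact}, and is in force from now on. The string readout measures the product of the $B$'s along a shortest path from $a$ to $b$. The next lemma describes its replacement. To compare different pairs $(a,b)$, we use the same random Pauli errors in all the corresponding experiments, which does not affect any $\widehat\Gamma_{ab}$.

\begin{lemma}\label{lem:readout}
Let $D\geq2$. There are a constant $q_0>0$ and a readout with the following properties. It consists of a geometrically local Clifford circuit of depth $\cO(1)$ with $\cO(1)$ ancillas per site, single-qubit measurements, and polynomial-time classical processing.

Let $p\leq q\leq q_0$, and let the readout circuit suffer noise of rate $p$. Let its input be $QV\varrho V^\dagger Q$, where $Q$ is a random Pauli string whose factors are independent and nontrivial with probability at most $q$. The fermionic state $\varrho$ may be random and correlated with $Q$. Then $Q$ and the readout errors determine bits $s_a,s'_b,t_{ab}$ such that
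\begin{equation}\label{eq:readout}
\E\left[Y_{ab}\mid Q,\varrho,\text{readout errors}\right]=(-1)^{s_a+s'_b+t_{ab}}\,\Gamma_{ab}(\varrho).
\end{equation}
Here $s_a$ does not depend on $b$, $s'_b$ does not depend on $a$, and for every fixed $m$,
\begin{equation}\label{eq:bits}
\Pr[s_a=1]\leq Cq,\qquad\Pr[s'_b=1]\leq Cq,\qquad\Pr[t_{ab}=1]\leq C_m\,qN^{-m}.
\end{equation}
\end{lemma}

We give the construction in subsection~\ref{sec:network} and finish the proof in Appendix~\ref{app:readout}. Let $S$ and $S'$ be the diagonal matrices with entries $(-1)^{s_a}$ and $(-1)^{s'_a}$. A $2N\times2N$ matrix with entries $\cO(q/N)$ has norm $\cO(q)$, so the lemma implies
\begin{equation}\label{eq:SGS}
\left\|\widehat\Gamma-\E[S\,\Gamma(\varrho)\,S']\right\|\leq Cq .
\end{equation}

\begin{proposition}\label{prop:main}
Let $D\geq2$ and $p\leq q_0$. Encode an arbitrary fermionic state $\rho$, apply a layer of noise of rate $p$, and perform the network readout with noise of the same rate. Then every quadratic observable satisfies
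\begin{equation}
\mathrm{Error}\leq Cp,
\end{equation}
with $C$ independent of the state and of the system size.
\end{proposition}

\begin{proof}
Use Eq.~\eqref{eq:SGS} with $q=p$ and $\varrho=\rho$. Write $S=1-2\Pi$ and $S'=1-2\Pi'$. The random diagonal projectors $\Pi,\Pi'$ have $\|\E\Pi\|,\|\E\Pi'\|\leq Cp$, and
\begin{equation}
\E[S\Gamma S']-\Gamma=-2\,\E[\Pi]\,\Gamma-2\,\Gamma\,\E[\Pi']+4\,\E[\Pi\Gamma\Pi'].
\end{equation}
The first two terms have norm $\cO(p)$. For unit vectors $u,v$, the Cauchy--Schwarz inequality and $\|\Gamma\|\leq1$ give
\begin{equation}
\left|u^T\E[\Pi\Gamma\Pi']v\right|\leq\left(\E\|\Pi u\|^2\;\E\|\Pi'v\|^2\right)^{1/2}\leq Cp .
\end{equation}
The claim follows from Eq.~\eqref{eq:holder}.
\end{proof}

The only property of the state that enters is $\|\Gamma\|\leq1$, which expresses the exclusion principle. This suffices because the remaining error is a product of one sign for each endpoint, as it would be for dephasing of native fermions. The readout needs no knowledge of the noise channel. Its outputs are $\pm1$ and are not rescaled, so there is no sampling overhead that grows with distance.

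\subsection{Network readout}\label{sec:network}

One would like to measure many strings from $a$ to $b$ and compare them. This cannot be done link by link, since link operators that share one site anticommute. We use ancillas to make the link measurements commute, and choose their state so that the outcomes obey many parity checks.

\emph{Networks.} A network is a finite multigraph without self-loops, with two nodes of degree one called terminals. Every other node $v$ carries a self-dual binary code $\cC_v$ on its incident edges, or legs. All words of such a code have even weight, and the all-ones word belongs to it. A \emph{flow} is a set of edges $F$ whose restriction $F|_v$ lies in $\cC_v$ at every non-terminal node. In particular, the set of all edges is a flow. A flow is \emph{closed} if it contains neither terminal edge. The \emph{syndrome} of a set of edges $E$ is the map $F\mapsto E\cdot F$ on closed flows.

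\emph{The circuit.} For each pair of sites $\{x,y\}$ with $|x-y|\leq1$, including $x=y$, introduce a constant number of \emph{channels}. Each channel has a port at $x$ and a port at $y$. At each site, add $\cO(1)$ ancilla qubits carrying mutually anticommuting Hermitian Pauli strings $\tau_h$, one for each port $h$ there. For a channel $e$ with ports $h$ at $x$ and $h'$ at $y$, define
\begin{equation}
M_e=B_{xy}\,\tau_h\tau_{h'},\qquad\text{with }B_{xx}:=i .
\end{equation}
The operators $\eta_h=\gamma_x\otimes\tau_h$, where $x$ is the site of $h$, square to one and mutually anticommute. On the code space $M_e$ acts as $i\eta_h\eta_{h'}$. The $M_e$ therefore commute there, and since they are Pauli strings they commute everywhere.

Suppose a network is placed on $\T$. This means that its nodes are sent to sites, its terminals to $a$ and $b$, and its edges to distinct channels joining the corresponding sites. Each leg is then a port. Consider the products $\prod_{h\in w}\tau_h$ for all words $w\in\cC_v$ at all non-terminal nodes, together with $\tau_h$ for the two terminal legs. These operators commute, because the words have even weights and even overlaps and because $a\neq b$. The readout has two steps.
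\begin{enumerate}
\item Prepare the ancillas in a joint eigenstate of these operators, using one Clifford gate on the $\cO(1)$ ancillas of each site.
\item Measure $M_e$ for every channel. For this, apply a Hadamard gate to a fresh meter qubit, a controlled-$M_e$, and another Hadamard gate, and then measure the meter.
\end{enumerate}
The controlled gates commute and each overlaps $\cO(1)$ others, so the depth is constant. Step 2 does not depend on the network or on $(a,b)$.

For a flow $F$, group the factors of $\prod_{e\in F}i\eta_h\eta_{h'}$ by node. At a non-terminal node the $\gamma_x$ cancel in pairs, and the remaining product of $\tau$'s has a known value. At the terminals, $\gamma_a$ and $\gamma_b$ survive. Thus, on a code state with the ancillas prepared as above,
\begin{equation}\label{eq:flows}
\prod_{e\in F}M_e=\zeta_F\quad\text{for closed }F,\qquad\prod_{\text{all edges}}M_e=\zeta\,i\gamma_a\gamma_b,
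\end{equation}
with known signs $\zeta_F$ and $\zeta$. Pauli errors, in the input or in the readout, propagate through step 2 and flip the outcomes on some set of edges $E$. The first identity reveals the syndrome of $E$. By the second, all we need to infer is the parity of $|E|$.

\emph{Refinement.} Let $H$ be the $[7,4]$ Hamming code. Its dual $H^\perp$ is its even subcode, and $H$ is spanned by $H^\perp$ and the all-ones word. Hence $x\cdot y=|x||y|$ modulo two on $H$, and the following codes are self-dual:
\begin{equation}
\begin{aligned}
\text{wire: }&\{00,11\},\\
\text{encoder: }&\{(x,\,|x|\bmod2):x\in H\},\\
\text{repeater: }&\{(x,y)\in H\times H:|x|=|y|\bmod 2\}.
\end{aligned}
\end{equation}
In the language of Majorana codes \cite{btl}, seven legs carry one logical Majorana operator. From a network $\cG$ we build a \emph{refinement} $\cG'$ as follows.
\begin{enumerate}
\item Replace each edge with a repeater that has seven legs facing each endpoint.
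\item Replace each non-terminal node $v$ with seven copies $v_1,\dots,v_7$. For each edge at $v$, join the corresponding leg of $v_j$ to the $j$th leg facing $v$ on that edge's repeater.
\item Replace each terminal with an encoder. Join its first seven legs to the adjacent repeater and its last leg to a new terminal.
\end{enumerate}
Each connection, called a \emph{strand}, may be subdivided by wire nodes. The \emph{cell} of a node $v$ of $\cG$ consists of the edges on the strands attached to its copies, or to its encoder if $v$ is a terminal. The cells partition the edges of $\cG'$. For qubits, a recursion of this kind is Litinski's blocklet concatenation \cite{litinski}. We analyze it by level reduction in the spirit of Ref.~\cite{agp}, with an average over logical representatives as in Ref.~\cite{disjoint}.

Call a random set of edges $E$ $\varepsilon$-\emph{stochastic} if $\Pr[T\subseteq E]\leq\varepsilon^{|T|}$ for every set $T$.

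\begin{lemma}\label{lem:level}
Suppose every cell has at most $A$ edges. To each set of edges $E'$ of $\cG'$ one can assign a set of edges $E$ of $\cG$ with these properties.
\begin{enumerate}
\item[(i)] Let $\sigma,\sigma'$ be the parities of $E'$ on the two terminal cells. The syndrome of $E'$ determines the syndrome of $E$ and the bit $|E'|+|E|+\sigma+\sigma'\bmod2$.
\item[(ii)] Whether $e\in E$ depends only on the part of $E'$ in the cells of the endpoints of $e$. If this part is empty, then $e\notin E$.
\item[(iii)] If $E'$ is $\varepsilon$-stochastic with $\varepsilon\leq1$, then $E$ is $2^{A+1}\varepsilon^{7/6}$-stochastic.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a non-terminal node $v$ of $\cG$. Let $x_j$ be the binary vector, indexed by the legs of $v$, that records the parity of $E'$ on each strand at $v_j$. Put $x=(x_1,\dots,x_7)$.

For $w\in\cC_v$ and $z\in H^\perp$, take the strands on the legs $w$ of the copies $j\in z$. They form a closed flow, since each adjacent repeater sees $z$ or $0$ on one side and $0$ on the other. The syndrome therefore contains all the bits $w\cdot\sum_{j\in z}x_j$. Let $\hat x$ be a vector of minimum weight that produces the same bits, and set $y=x+\hat x$. Then $|y|\leq2|x|$, and
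\begin{equation}\label{eq:coset}
\sum_{j\in z}y_j\in\cC_v^\perp=\cC_v\qquad\text{for all }z\in H^\perp .
\end{equation}
Let $g_v$ have minimum weight in the coset $\sum_jy_j+\cC_v$. All ties are broken by fixed rules. By Eq.~\eqref{eq:coset}, this coset contains $\sum_{j\notin z}y_j$ for each of the seven nonzero words $z\in H^\perp$. Every $j$ lies outside exactly three of them, so
\begin{equation}\label{eq:76}
7|g_v|\leq3|y|\leq6|x| .
\end{equation}
Regard $g_v$ as a set of edges at $v$, and define $E=\sum_vg_v$ modulo two. Property (ii) is immediate.

For (i), let $F$ be a closed flow of $\cG$. Taking all fourteen strands at the repeater of each edge of $F$ gives a closed flow $F'$ of $\cG'$. Restoring the label $v$, and using that $F|_v$ is orthogonal to $\cC_v$, we get
\begin{equation}
E'\cdot F'=\sum_{v,j}x_{v,j}\cdot F|_v=\sum_{v,j}\hat x_{v,j}\cdot F|_v+E\cdot F .
\end{equation}
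This determines $E\cdot F$. Since codewords have even weight, we also have $|E'|=\sigma+\sigma'+\sum_v|\hat x_v|+|E|$ modulo two. This proves (i).

For (iii), suppose $T\subseteq E$. Assign each edge of $T$ to an endpoint $v$ such that $g_v$ contains it. There are at most $2^{|T|}$ assignments. If $v$ receives $n_v$ edges, then by Eq.~\eqref{eq:76} its cell contains at least $7n_v/6$ edges of $E'$. At most $|T|$ cells are involved, and they are disjoint. Hence $E'$ contains one of at most $2^{A|T|}$ sets of size at least $7|T|/6$. A union bound gives (iii).
\end{proof}

Since $7/6>1$, repeated refinement suppresses errors doubly exponentially in the number of levels. What survives are the terminal parities $\sigma$ and $\sigma'$, which add up to the bits $s_a$ and $s'_b$. Appendix~\ref{app:readout} shows that the refined networks fit in two dimensions with bounded density.

\subsection{Jordan--Wigner encoding in 1D}

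Proposition~\ref{prop:main} fails for $D=1$, whatever the readout. The Jordan--Wigner encoding of the even sector on a ring satisfies Assumption~\ref{as:enc}, once the link closing the ring is multiplied by the parity $P=Z^{\otimes L}$. Let $W$ encode $i\gamma_a\gamma_b$ for two modes at distance $\lfloor L/2\rfloor$. The code states $\rho_\pm=2^{-L}(1\pm W)(1+P)$ have $\langle W\rangle=\pm1$. Both $W$ and $WP$ have weight at least $\lfloor L/2\rfloor$, so one layer $\mathcal N_p$ of depolarizing noise gives
\begin{equation}
\|\mathcal N_p(\rho_+-\rho_-)\|_1\leq4(1-p)^{\lfloor L/2\rfloor}.
\end{equation}
Every readout, even a noiseless and global one, therefore has error at least $1-2(1-p)^{\lfloor L/2\rfloor}$ on one of the two states.

\subsection{Fermi surfaces}

A momentum occupation has the form $n_{\mathbf k}=\frac12+\frac i2\gamma(u)\gamma(v)$ for orthonormal real vectors $u,v$. Its coefficient matrix $(uv^T-vu^T)/4$ has trace norm $1/2$. For $D\geq2$, Proposition~\ref{prop:main} thus gives
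\begin{equation}
\max_{\mathbf k}\left|\langle n_{\mathbf k}\rangle_{\rm noisy}-\langle n_{\mathbf k}\rangle_{\rm noiseless}\right|\leq Cp
\end{equation}
in every state. The string readout smooths out the jump at a Fermi surface \cite{ggs}. The network readout recovers it up to $\cO(p)$, even between adjacent momenta of an arbitrarily large lattice, with or without interactions.

\section{Noisy quantum circuits}\label{sec:circ}

We now apply $d\geq1$ layers of gates to an encoded state $V\rho_0V^\dagger$, with noise after each layer. Noise takes the state out of the code space, so we must say how the gates act there. We use the usual encoded gates $\exp(-i\sum_j\theta_jP_j)$. Here the $\theta_j$ are real, and each $P_j$ is a Hermitian Pauli string proportional to a product of link operators. The links of a gate lie in a set of sites of diameter at most $r_0$, enlarging this constant if needed. The gates of a layer use disjoint sets of sites. The circuit is \emph{free} if every $P_j$ encodes a Majorana bilinear.

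Let $\omega$ denote a history of errors, and let $Q_k$ be the product of the errors in the first $k$ layers. Moving all errors to the end of the circuit conjugates layer $k$ by $Q_{k-1}$, which only changes the signs of some $\theta_j$. The final state for this history is therefore
\begin{equation}\label{eq:frame}
Q_dV\rho^\omega V^\dagger Q_d,\qquad\rho^\omega=U^\omega\rho_0U^{\omega\dagger},
\end{equation}
where $U^\omega$ is a parity-preserving fermionic circuit with the same geometry as the ideal circuit $U$. It is free if $U$ is. A gate of $U^\omega$ is ideal unless an earlier error occurred within distance $\cO(1)$ of it.

The factors of $Q_d$ are independent, so Lemma~\ref{lem:readout} applies with $q=pd$. Let $\omega$ include the readout errors as well, and define
\begin{equation}
\Delta(u)=U^{\omega\dagger}\gamma(Su)U^\omega-U^\dagger\gamma(u)U .
\end{equation}
Define $\Delta'(u)$ in the same way with $S'$. The next lemma takes the place of an assumption on correlations.

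\begin{lemma}\label{lem:reduce}
Let $q=pd\leq q_0$. Suppose that $\|\E\Delta(u)\|\leq\delta$ and $\E\|\Delta(u)\|^2\leq\delta$ for all real unit vectors $u$, and likewise for $\Delta'$. Then the network readout has $\mathrm{Error}\leq3\delta+Cq$ for every $\rho_0$.
\end{lemma}

\begin{proof}
Let $X(u)=U^\dagger\gamma(u)U$. For real unit vectors $u,v$,
\begin{equation}
u^TS\,\Gamma(\rho^\omega)\,S'v=\tfrac i2\,\mathrm{tr}\left(\rho_0\,[X(u)+\Delta(u),\,X(v)+\Delta'(v)]\right).
\end{equation}
Expand and average over $\omega$. The term with two $X$'s is the noiseless value. Each mixed term is at most $\delta$ in absolute value, since $X$ is deterministic and has norm one. The last term is at most $\E[\|\Delta(u)\|\|\Delta'(v)\|]\leq\delta$. Now use Eqs.~\eqref{eq:SGS} and \eqref{eq:holder}.
\end{proof}

Below we only treat $\Delta$, since the argument for $\Delta'$ is identical.

\subsection{Free fermions}

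\begin{proposition}\label{prop:free}
Let $D\geq2$ and $pd\leq q_0$. For every initial state, every noisy free circuit of depth $d$ and every quadratic observable, the noisy network readout has
\begin{equation}
\mathrm{Error}\leq Cpd^3 .
\end{equation}
\end{proposition}

\begin{proof}
In the Heisenberg picture, layer $k$ of $U$ maps $\gamma(u)$ to $\gamma(R_ku)$ for an orthogonal matrix $R_k$. Let $R_k^\omega$ be the corresponding matrix for $U^\omega$. Add a last factor $R_{d+1}=1$, $R^\omega_{d+1}=S$, and write $R_{>k}=R_{k+1}\cdots R_{d+1}$ and $R_{<k}=R_1\cdots R_{k-1}$. Then $\Delta(u)=\gamma\big((R^\omega_{>0}-R_{>0})u\big)$.

Each $G_k=R_k^\omega-R_k$ is block diagonal, with a block for each gate, or for each site if $k=d+1$. A block has norm at most $2$ and is nonzero with probability at most $Cq$. Thus, for every deterministic unit vector $w$,
\begin{equation}\label{eq:G}
\|\E G_k\|\leq Cq,\qquad\E\|G_kw\|^2\leq Cq,\qquad\E\|G_k^Tw\|^2\leq Cq .
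\end{equation}
As in the hybrid argument for quantum search \cite{bbbv}, we telescope so that each $G_j$ acts on a noiseless vector:
\begin{equation}
R^\omega_{>k}-R_{>k}=\sum_{j>k}R^\omega_{k+1}\cdots R^\omega_{j-1}\,G_jR_{>j}.
\end{equation}
Minkowski's inequality and Eq.~\eqref{eq:G} give
\begin{equation}\label{eq:hybrid}
\left(\E\|(R^\omega_{>k}-R_{>k})u\|^2\right)^{1/2}\leq Cd\sqrt q .
\end{equation}
For $k=0$, this says $\E\|\Delta(u)\|^2\leq Cqd^2$. To bound the mean, we telescope in the other direction:
\begin{equation}
R^\omega_{>0}-R_{>0}=\sum_kR_{<k}G_kR_{>k}+\sum_kR_{<k}G_k\left(R^\omega_{>k}-R_{>k}\right).
\end{equation}
The mean of the first sum has norm at most $Cqd$. Between unit vectors $v$ and $u$, the mean of each term in the second sum is bounded by
\begin{equation}
\left(\E\|G_k^TR_{<k}^Tv\|^2\right)^{1/2}\left(\E\|(R^\omega_{>k}-R_{>k})u\|^2\right)^{1/2}\leq Cqd .
\end{equation}
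Hence $\|\E\Delta(u)\|\leq Cqd^2$, and Lemma~\ref{lem:reduce} applies with $\delta=Cpd^3$.
\end{proof}

The exponent is independent of the dimension, because the argument follows the amplitude of a single particle and never counts the volume of a light cone.

\subsection{Interacting systems}

\begin{proposition}\label{prop:int}
Let $D\geq2$ and $pd\leq q_0$. For every initial state, every noisy circuit of depth $d$ and every quadratic observable, the noisy network readout has
\begin{equation}
\mathrm{Error}\leq Cpd^{D+1}.
\end{equation}
\end{proposition}

\begin{proof}
Partition $\T$ into boxes $I$ with sides between $d$ and $2d$, using a whole circle in any direction shorter than $d$. Let $u_I$ be the restriction of a unit vector $u$ to $I$. Call $I$ bad if the circuit has an error within distance $r_0(d+2)$ of it, or if $s_a=1$ for some $a\in I$. By a union bound this has probability at most $Cpd^{D+1}$. If $I$ is not bad, all gates in its backward light cone are ideal, and $\Delta(u_I)=0$.

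By linearity, $\Delta(u)=\Delta(u_{\rm bad})$, where $u_{\rm bad}$ is the restriction of $u$ to the bad boxes. Both terms defining $\Delta(u_{\rm bad})$ have norm $\|u_{\rm bad}\|$, so
\begin{equation}
\E\|\Delta(u)\|^2\leq4\,\E\|u_{\rm bad}\|^2\leq Cpd^{D+1}.
\end{equation}

Next, let $Z_I=\E\Delta(u_I)$, so that $\|Z_I\|\leq Cpd^{D+1}\|u_I\|$. This operator is Hermitian, odd, and supported within distance $r_0d$ of $I$. It therefore anticommutes with all but $\cO(1)$ of the $Z_{I'}$. It follows that
\begin{equation}
\|\E\Delta(u)\|^2=\frac12\Big\|\sum_{I,I'}\{Z_I,Z_{I'}\}\Big\|\leq C\sum_I\|Z_I\|^2\leq\left(Cpd^{D+1}\right)^2 .
\end{equation}
Lemma~\ref{lem:reduce} gives the claim.
\end{proof}

The factor $d^D$ by which the bound of Ref.~\cite{ggs} exceeds that of native fermions is thus absent. Anticommutation makes the contributions of distant regions add in quadrature, however strongly those regions are correlated. The same estimates apply to higher correlation functions.

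\begin{corollary}
Fix $m$. Propositions~\ref{prop:main}--\ref{prop:int} hold, with constants and threshold depending on $m$, for the observables
\begin{equation}
O=i^m\sum_{a_1,\dots,a_{2m}\ \mathrm{distinct}}u^1_{a_1}\cdots u^{2m}_{a_{2m}}\,\gamma_{a_1}\cdots\gamma_{a_{2m}},
\end{equation}
where the $u^j$ are real unit vectors.
\end{corollary}

\begin{proof}
To measure one monomial, run $m$ networks at once on separate groups of channels and multiply their outputs. The terminals are at distinct sites, so the preparation in step 1 is still possible, and Appendix~\ref{app:readout} applies to each network. The absolute values of the coefficients sum to at most $(2N)^m$, so the bits $t_{ab}$ contribute $\cO(q)$ by Eq.~\eqref{eq:bits}. Up to the factor $i^m$, $O$ is the antisymmetrized product of the $\gamma(u^j)$. The rest of the noisy value is thus the mean, in $\rho_0$, of the antisymmetrized product of the $X(u^j)+\Delta_j(u^j)$, where $\Delta_j$ uses the signs of the $j$th terminal. Terms with one $\Delta_j$ are at most $\delta$. Terms with two or more are $\cO(\delta)$, by Cauchy--Schwarz and $\|\Delta_j(u^j)\|\leq2$. The measurement task is the case $d=1$ with trivial gates.
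\end{proof}

For example, $n_{\mathbf k}n_{\mathbf k'}$ is a constant plus a bounded linear combination of $\cO(1)$ such observables, so it is stable in every state.

\subsection{String readout}

The depth dependence also improves for the readout of Ref.~\cite{ggs}. We fix the string for $(a,b)$ to follow the shortest axis-parallel path $\pi_{ab}$ that adjusts coordinates $1,\dots,D$ in this order. In this subsection, constants may also depend on $K$ and $\mu$.

\begin{proposition}\label{prop:string}
Let $\mu>D\geq1$. Assume one of the following.
\begin{enumerate}
\item[(a)] Odd operators on disjoint regions satisfy $|\langle O_AO_B\rangle_{\rho_0}|\leq K\|O_A\|\|O_B\|\,\mathrm{dist}(A,B)^{-\mu}$.
\item[(b)] The circuit is free and $|\Gamma_{ab}(\rho_0)|\leq K|a-b|^{-\mu}$.
\end{enumerate}
If $pd^{D+1}\leq1$ and $L/d$ exceeds a large enough constant, then the string readout has
\begin{equation}
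\mathrm{Error}\leq C\left(f(pd)+pd^{D+1}\right)=\cO\left(f(p)d^{D+1}\right).
\end{equation}
\end{proposition}

\begin{proof}
Put $\delta=pd^{D+1}$. Call a link flipped if its operator anticommutes with $Q_d$. By Eq.~\eqref{eq:frame}, $\widehat\Gamma_{ab}=\E[\chi_{ab}\Gamma_{ab}(\rho^\omega)]$, where $\chi_{ab}=\pm1$ is the parity of the number of flipped links on $\pi_{ab}$. Use the boxes from the proof of Proposition~\ref{prop:int}. We bound the block of $\widehat\Gamma-\Gamma$ between boxes $I,I'$ at distance $r$.

Suppose first that $r\leq4r_0d$. Only errors in a region of diameter $\cO(d)$ can affect the block. Let $\nu$ be their number. Since $L/d$ is large, we can use coordinates in which this region does not wrap around the torus. The link $\{x,x+\ue_j\}$ lies on $\pi_{ab}$ exactly when $b_i=x_i$ for $i<j$, $a_i=x_i$ for $i>j$, and either $a_j\leq x_j<b_j$ or $b_j\leq x_j<a_j$. Flipping it therefore negates two disjoint submatrices, which increases the operator norm by a factor of at most $5$. Each error flips $\cO(1)$ links. The block thus has norm at most
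\begin{equation}
\E\left[(C^\nu+1)\mathbf 1_{\nu>0}\right]\leq e^{\cO(\delta)}-1+\cO(\delta)=\cO(\delta),
\end{equation}
where we used independence of the errors. Each $I$ has $\cO(1)$ such partners $I'$.

Now let $r>4r_0d$. For every $\omega$, the block of $\Gamma(\rho^\omega)$ has Frobenius norm at most $Cd^Dr^{-\mu}$. Under (a), this holds because each of its $\cO(d^{2D})$ entries correlates odd operators at distance at least $r/2$. Under (b), the block is obtained by multiplying, on both sides by contractions, a block of $\Gamma(\rho_0)$ with $\cO(d^{2D})$ entries of size $\cO(r^{-\mu})$. A gate in one of the two light cones is altered with probability $\cO(\delta)$. On the other histories the block equals its noiseless value, and each $\chi_{ab}$ is $-1$ with probability at most $\min(1,Cpdr)$. The block of $\widehat\Gamma-\Gamma$ therefore has norm at most
\begin{equation}
Cd^Dr^{-\mu}\left[\delta+\min(1,pdr)\right].
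\end{equation}
There are $\cO(j^{D-1})$ boxes with $jd\leq r<(j+1)d$. The sum over $I'$ is then at most
\begin{equation}
C\int_1^\infty r^{D-1-\mu}\left[\delta+\min(1,pdr)\right]\mathrm{d}r\leq C\left(\delta+f(pd)\right).
\end{equation}
The same bounds hold for the sum over $I$. The block Schur test and Eq.~\eqref{eq:holder} give the first estimate. The second follows from $f(pd)\leq d\,f(p)$ and $p=\cO(f(p))$.
\end{proof}

\subsection{Lower bounds}

The depth exponents above are attained already by product states and on-site observables.

\begin{proposition}\label{prop:lower}
Let $D\geq2$, and consider any local encoding with depolarizing noise of rate $p$. Let $d$ and $L/d$ exceed large enough constants. Take a Fock basis state as the initial state, and let $O=i\gamma_a\gamma_b$ be the parity of one mode. For both the string and the network readout:
\begin{enumerate}
\item[(a)] if $pd^{D+1}\leq1$, some circuit of depth $d$ has $\mathrm{Error}\geq cpd^{D+1}$;
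\item[(b)] if $D\geq3$ and $pd^3\leq1$, some free circuit of depth $d$ has $\mathrm{Error}\geq cpd^3$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:lower}. Part (b) identifies a real cost of the encoding, since native free fermions have an error linear in time \cite{trivedi}. A qubit error leaves behind a $\mathbb Z_2$ flux that affects all later gates around it. A particle can query this flux repeatedly, and in $d$ steps it can find one flux among order $d^2$ locations. The flux can be created at any of order $d$ times.

\section{Conclusions}

In two or more dimensions, local fermion-to-qubit mappings allow stable measurement of quadratic observables in every state. The fragility of slowly decaying correlations, including that of Fermi surfaces, comes from measuring a single string. A noisy constant-depth readout removes it and gives an error linear in the noise rate. For circuits, the worst-case error of this readout is $\Theta(pd^{D+1})$ with interactions, and $\Theta(pd^3)$ for free fermions in $D\geq3$, as long as these quantities are small.

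Several questions remain. Our proof gives an extremely small threshold and a large constant number of ancillas per site, so practical use would need much better networks. We have not shown that the free exponent is optimal for $D=2$. Finally, we have kept to independent Pauli noise, and have not treated coherent or non-Markovian errors.

\appendix

\section{Proof of the readout lemma}\label{app:readout}

We prove Lemma~\ref{lem:readout} by drawing a repeatedly refined network in the plane, placing it on $\T$, and iterating Lemma~\ref{lem:level}.

\emph{Drawing the network.} A drawing assigns nodes to points of $\mathbb Z^2$ so that the endpoints of each edge are at $\ell^1$ distance at most one, with at most $85$ nodes per point. All our nodes have degree at most $14$. Set $\ell=21\cdot85$. Given a drawing of $\cG$ with the terminals at different points, we draw a refinement as follows.

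Replace each point $u$ by the block $\ell u+\{0,\dots,\ell-1\}^2$. Assign the copies of a node to its block, and likewise the encoder and new terminal that replace a terminal. Assign each repeater to the block of one endpoint of its edge. A block receives at most $(7+14)\cdot85=\ell$ of these main nodes. Put them on distinct points of its diagonal, with a new terminal at the corner $\ell u$.

Each strand joins main nodes in the same block or in two blocks sharing a side. Route it horizontally from one end and then vertically to the other, with a wire node at each intermediate point. A horizontal segment through a given point starts at a main node in the same row, in the same block or a horizontally adjacent one. There are at most three such nodes, and hence at most $42$ such segments. The same holds for vertical segments. Each point therefore holds at most $84+1$ nodes, and we again have a drawing. Strands stay in the blocks of their ends, so the cell of a node lies in its own block and the adjacent ones. A cell has at most $98$ strands of length at most $3\ell$, so we can take $A=300\ell$.

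Let $n=\ell^J$ be the smallest power of $\ell$ with $n\geq2L$. Let $\cG_J$ be the straight path with terminals at $(0,0)$ and $(7,0)$ and six wire nodes between them. Let $\cG_k$ be the refinement of $\cG_{k+1}$ just described. The network we use is $\cG_0$. It lies in $[0,8n)\times[0,n)$, has terminals at $(0,0)$ and $(7n,0)$, and does not depend on $(a,b)$.

\emph{Placing it on the torus.} Choose a walk $\beta$ on $\T$, with steps of length at most one, such that
\begin{equation}
\beta(x)=a+x\,\ue_1\quad(0\leq x\leq3n),\qquad\beta(x)=b+(x-7n)\,\ue_1\quad(4n\leq x<8n).
\end{equation}
During the $n$ middle steps, move coordinates $2,\dots,D$ from those of $a$ to those of $b$. At the same time, let the first coordinate make $j<L$ backward steps, at most one pause, and then forward steps. Its displacement is $n-2j$ or $n-2j-1$, and these values cover all residues modulo $2L$. So the walk exists.

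Place the nodes drawn at $(x,y)$ on the site $\beta(x)+y\,\ue_2$. This is where we use $D\geq2$. Adjacent nodes land at distance at most one, and the terminals land on $a$ and $b$. Since $n=\cO(L)$, the first coordinate of $\beta$ takes each value $\cO(1)$ times, and for a given $x$ each site arises from $\cO(1)$ values of $y$. Every site thus receives $\cO(1)$ nodes, and a constant number of channels per pair of sites suffices.

Use three separate groups of channels. Edges contained in $x\leq3n$ go to the first group, by a rule that depends only on $a$. Edges contained in $x\geq4n$ go to the second, by a rule that depends only on $b$. All other edges go to the third.

\emph{Decoding.} All errors occur in the input or after the gates of step 1, which act only on the ancillas. Step 2 is a fixed local Clifford circuit of constant depth. Whether the outcome of a channel is flipped is therefore a function of the errors on $\cO(1)$ nearby qubits. This function does not depend on $(a,b)$, and vanishes if those qubits have no errors. Let $E_0$ be the set of edges of $\cG_0$ whose channels are flipped.

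Lemma~\ref{lem:level} gives in turn sets $E_1,\dots,E_J$ on $\cG_1,\dots,\cG_J$. Let $\sigma_k,\sigma'_k$ be the parities of $E_k$ on the terminal cells, and define, modulo two,
\begin{equation}
s_a=\sum_{k<J}\sigma_k,\qquad s'_b=\sum_{k<J}\sigma'_k,\qquad t_{ab}=|E_J| .
\end{equation}
By part (i) of that lemma, the observed syndrome determines $g=|E_0|+s_a+s'_b+t_{ab}$. The computation takes polynomial time, since all minimizations have constant size. We output
\begin{equation}
Y_{ab}=\zeta\,(-1)^g\prod_{e\in\cG_0}(\text{outcome of }M_e).
\end{equation}
The observed product is $(-1)^{|E_0|}$ times the error-free product for the state $V\varrho V^\dagger$. Equation~\eqref{eq:flows} then gives Eq.~\eqref{eq:readout}.

We next check that $s_a$ does not depend on $b$. Let $e$ be an edge of $\cG_k$ with an endpoint drawn at $u$. By part (ii), whether $e\in E_k$ depends only on $E_{k-1}$ within $\ell^\infty$ distance $3\ell$ of $\ell u$. By induction, it depends only on $E_0$ within distance $4\ell^k$ of $\ell^ku$. A terminal cell in $\cG_k$ lies within distance $2\ell$ of its terminal. For $k<J$, the bit $\sigma_k$ thus depends only on $E_0$ within distance $2\ell^{k+1}+4\ell^k\leq3n$ of $(0,0)$. These edges were placed by a rule depending only on $a$. In the same way, $s'_b$ only involves edges in $x\geq4n$, and does not depend on $a$.

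\emph{Failure probabilities.} Each edge belongs to $E_0$ with probability at most $Cq$. There is a constant $c_0\geq1$ such that any set $T$ of edges contains at least $|T|/c_0$ whose flips depend on disjoint sets of qubits. By independence, $E_0$ is $\varepsilon_0$-stochastic with $\varepsilon_0=(Cq)^{1/c_0}$. Put $\theta=2^{6(A+1)}\varepsilon_0$, and choose $q_0$ so that $\theta\leq1/2$ for $q\leq q_0$. By part (iii), $E_k$ is $\varepsilon_k$-stochastic with
\begin{equation}
2^{6(A+1)}\varepsilon_k=\theta^{(7/6)^k}.
\end{equation}
We claim that every edge $e$ of $\cG_k$ satisfies
\begin{equation}\label{eq:edge}
\Pr[e\in E_k]\leq Cq\,2^{-(7/6)^k}.
\end{equation}
If $(7/6)^k\geq c_0$, this follows from $\varepsilon_k\leq\theta^{c_0}2^{c_0-(7/6)^k}$ and $\theta^{c_0}=\cO(q)$. For the $\cO(1)$ smaller values of $k$, part (ii) shows that $e\in E_k$ requires one of $\cO(1)$ edges to be in $E_0$, which has probability $\cO(q)$. This proves the claim.

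Summing Eq.~\eqref{eq:edge} over $k$ and over the at most $A$ edges of a terminal cell bounds the probabilities of $s_a=1$ and $s'_b=1$ by $Cq$. Finally, $\cG_J$ has seven edges and $N\leq\ell^{JD}$, so
\begin{equation}
\Pr[t_{ab}=1]\leq7Cq\,2^{-(7/6)^J}\leq C_m\,qN^{-m}.
\end{equation}
This proves Eq.~\eqref{eq:bits} and Lemma~\ref{lem:readout}.

\section{Proof of the lower bounds}\label{app:lower}

We prove Proposition~\ref{prop:lower}. Since $a$ and $b$ are neighbors, both readouts satisfy $\widehat\Gamma_{ab}=\E\,\Gamma_{ab}(\rho^\omega)+\cO(pd)$. For the network readout this follows from Lemma~\ref{lem:readout}, whose condition $pd\leq q_0$ holds for large $d$. The correction is negligible compared with either claimed bound once $d$ is large. It is therefore enough to bound the error of the string readout or of $\E\,\Gamma_{ab}(\rho^\omega)$. In both constructions the first $\lceil d/2\rceil$ layers are idle. We describe the remaining layers in the Heisenberg picture, starting from the last.

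\emph{Interacting circuits.} Take $a=0$ and $b=\ue_1$. For $x\in4\mathbb Z^D$, call $\gamma_x\gamma_{x+\ue_1}$ the dimer at $x$. Consider a product of dimers that contains the dimer at $x$ but not the one at $y=x+4\ue_j$. Conjugate it first by
\begin{equation}
\exp\left(\tfrac{i\pi}4\gamma_{x+\ue_1}\gamma_{x+2\ue_1}\gamma_y\gamma_{y+\ue_1}\right)\quad\text{and then by}\quad\exp\left(\tfrac\pi4\gamma_{x+\ue_1}\gamma_{x+2\ue_1}\right).
\end{equation}
Each generator anticommutes with the current monomial, and so multiplies it up to a phase. The net effect is to add the dimer at $y$. Sweeping along each axis in turn, $\lfloor d/2\rfloor$ layers turn $O$ into a product of $\Omega(d^D)$ dimers. This is a product of mode parities, so the noiseless value is $\pm1$.

The encoded gates are Clifford, so $B_{ab}$ evolves into a Pauli string. The string obtained at the idle layers anticommutes with $B_{x+\ue_1,x+2\ue_1}$ for every dimer $x$. Each qubit lies in the support of $\cO(1)$ link operators, so this string has weight $\Omega(d^D)$. Each noise layer multiplies a string by $(1-p)^{\rm weight}$. The idle layers alone therefore force an error of at least $1-(1-p)^{\Omega(d^{D+1})}\geq cpd^{D+1}$. This proves (a).

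\emph{Free circuits.} We use the following result of Ambainis, Kempe and Rivosh \cite{akr}. On the periodic grid $\mathbb Z_m^D$ with $D\geq3$, consider the quantum walk $\mathcal W$ with a $2D$-dimensional coin, coin operator $2|s\rangle\langle s|-1$ for the uniform coin vector $|s\rangle$, and the flip-flop shift. This shift moves the walker along its coin direction and reverses the direction. The walk is real and fixes the uniform vector $|\Phi\rangle$. For a marked vertex $v$, there is $T=\cO(m^{D/2})$ such that $[\mathcal W(1-2|s,v\rangle\langle s,v|)]^T|\Phi\rangle$ has probability at least $c$ at $v$. By symmetry, $T$ does not depend on $v$. The overlap of this vector with $|\Phi\rangle$ is at most $\sqrt{1-c}+m^{-D/2}$, which is at most $1-c'$ for large $m$.

We first show that every cube of sufficiently large constant side contains a closed walk whose product of link operators is not a scalar. The argument uses the exchange statistics of strings \cite{lw}; see also Ref.~\cite{guaita}. Suppose there is no such walk. Then the product $W_{xy}$ along a walk from $x$ to $y$ in the cube is independent of the walk, up to a phase. Any qubit farther than $r_0$ from both $x$ and $y$ can be avoided by the supports along some walk. So $W_{xy}$ is supported within $r_0$ of $\{x,y\}$. Take $x,y,z$ at mutual distances larger than $2r_0$. Since $W_{xy}W_{xz}\propto W_{yz}$, the strings $W_{xy}$ and $W_{xz}$ agree near $x$. Elsewhere their supports are disjoint, so they commute. But they encode anticommuting bilinears, a contradiction.

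Now tile a cube with $m^D$ tiles of large constant side, one for each vertex of $\mathbb Z_m^D$. Interleave the two halves of each cycle, so that adjacent vertices have tiles at bounded distance. Near the center of each tile, fix a closed walk as above, together with a single-qubit Pauli error that anticommutes with its product. Call this the tile's marking error.

A gate $\exp(-i\theta B_{xy})$ rotates components $x$ and $y$ of the vector $u$ in $\gamma(u)$. We use these rotations to simulate the walk, starting from the basis vector at $a$ and never touching the site $b$. Store the $2D$ coin amplitudes of each vertex on sites at the boundary of its tile. Using only links along tile boundaries, we can produce $|\Phi\rangle$ in $\cO(m)$ layers and apply $\mathcal W$ in $\cO(1)$ layers. Indeed, the coin and the shift are direct sums of orthogonal maps of bounded size and range. Each is a product of $\cO(1)$ link rotations, with an empty site absorbing a determinant $-1$. For large enough tiles, no marking error affects these links.

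Before each step of $\mathcal W$, do the following in every tile. Rotate the amplitude of $|s,v\rangle$ onto one site. Carry it through empty sites, by quarter-turn rotations, to the closed walk, around it, and back along the same path. Then undo the first rotation. Choose the signs so that without errors the amplitude is unchanged. An earlier error reverses the rotations on the links with which it anticommutes. The path traversed twice contributes no net sign, and the closed walk contributes $-1$ for the tile's marking error. That error therefore implements exactly the oracle $1-2|s,v\rangle\langle s,v|$. After $T$ steps, undo the preparation of $|\Phi\rangle$. With a suitable $m^D=\Theta(d^2)$, all of this fits in $\lfloor d/2\rfloor$ layers.

Let $R^\omega=R_1^\omega\cdots R_d^\omega$. In a Fock basis state, column $b$ of the correlation matrix has only one nonzero entry, $\Gamma_{ab}(\rho_0)=\pm1$. Hence $\Gamma_{ab}(\rho^\omega)=R^\omega_{aa}\Gamma_{ab}(\rho_0)$. We have $R^\omega_{aa}\leq1$ for every history, with equality when there are no errors.

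The link operators we used act on $\cO(d^2)$ qubits. Consider the event that a given marking error occurs in a given idle layer, and that these qubits suffer no other error in the circuit. Its probability is at least $(p/4)(1-p)^{\cO(d^3)}\geq cp$. On this event exactly one vertex is marked throughout the search, so $R^\omega_{aa}\leq1-c'$. There are $\Omega(d^3)$ such events, and they are disjoint. It follows that $\E[1-R^\omega_{aa}]\geq cpd^3$, which proves (b).

\end{document}
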